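\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{SV}{Theorem (SV)}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}

\title{Noncommutative Integrability\\ with and without Recursion Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparano and Vilasi gave a criterion for noncommutative integrability based on the spectrum and the Nijenhuis torsion of an invariant $(1,1)$ tensor field. We show that, near compact invariant manifolds, its hypotheses are neither sufficient nor necessary. We then prove a criterion with no condition on the torsion, which is necessary and sufficient for integrability on a dense open set. We also answer their question about Hamiltonians with degenerate Hessian: a recursion operator need not exist. When nonresonant tori are dense, it exists exactly when the frequencies satisfy relations of St\"ackel type. This condition is solved for Hessians of constant rank and for generic Hamiltonians.

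\smallskip\noindent{\it Subj. Class.}: Dynamical Systems.
\end{abstract}

\section{Introduction}

Since the work of Magri \cite{Ma}, the first integrals and symmetries of many integrable systems have been derived from a single invariant $(1,1)$ tensor field with zero Nijenhuis torsion. De Filippo, Marmo, Salerno and Vilasi \cite{DMSV} turned this into a criterion which presupposes no symplectic form. Sparano and Vilasi \cite{SV} extended it to noncommutative integrability in the sense of \cite{Ne,MF}, allowing simple eigenvalues besides the double ones and requiring only part of the torsion to vanish.

Conversely, such a tensor is known to exist when the Hamiltonian is separable in the actions or has a nondegenerate Hessian \cite{LMV,SV}. The remaining cases are posed as an open problem in \cite[Section 2.1]{SV}.

Related questions have been studied in depth. Brouzet \cite{Br}, Brouzet, Molino and Turiel \cite{BMT}, and Fernandes \cite{Fe} found the obstruction to a recursion operator compatible with the \emph{given} symplectic form. Boualem and Brouzet \cite{BB} proved that it is generically present. That obstruction does not decide the problem above, because for a nondegenerate Hessian it disappears when the symplectic form may be changed. Invariant Poisson structures, tensors and symplectic forms are described by Bogoyavlenskij \cite{Bo96,Bo98a} and by Fass\`o and Ratiu \cite{FR}. Tempesta and Tondo \cite{TT} characterize Liouville integrability through Haantjes operators, but they start from a symplectic form, and their operators need not be invariant.

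This paper treats both directions of the criterion.

\begin{itemize}
\item The torsion condition can be dropped if the level sets of the traces are compact and the tensor generates their tangent spaces from one symmetry. The symmetries obtained need not commute with each other. The resulting criterion is necessary and sufficient on dense open sets (Theorem \ref{main}). The restriction to dense sets cannot be removed.

\item We characterize the integrable systems with dense nonresonant tori which satisfy the hypotheses of \cite{SV} (Theorem \ref{stackel}). If the Hessian has constant rank, these hypotheses can be met only when the frequencies fill an open piece of an affine subspace (Theorem \ref{rank}). For a generic Hamiltonian with at least three frequencies, they can be met only where the Hessian is nondegenerate (Theorem \ref{generic}).

\item We find an obstruction in the third derivatives of the Hamiltonian (Theorem \ref{cubic}). It survives every change of symplectic form, and it also covers complex eigenvalues, colliding eigenvalues and Jordan blocks.
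\end{itemize}

Section 2 recalls the known criterion and shows that it is only local. Section 3 contains the new criterion. Section 4 deals with the existence of recursion operators, with light rays on a flat torus as an example.

\section{Integrability criteria with a torsion condition}

All objects are $C^\infty$. Let $\Delta$ be a vector field on a manifold $\M$ of dimension $2n$. A tensor field $T$ is \emph{invariant} if $L_\Delta T=0$. The torsion of a $(1,1)$ tensor field is
\begin{equation}\label{torsion}
\N_T(X,Y)=[TX,TY]-T[TX,Y]-T[X,TY]+T^2[X,Y]=(L_{TX}T-T\,L_XT)Y .
\end{equation}
We call $T$ a \emph{recursion operator} if
\begin{itemize}
\item it is invariant;
\item it is diagonalizable, with real eigenvalues of constant multiplicity one or two, whose differentials are independent at each point;
\item $\N_T(X,\cdot)=0$ whenever $X$ lies in a two-dimensional eigenspace.
\end{itemize}
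No relation with a symplectic form is required. The result of \cite{SV}, which reduces to that of \cite{DMSV} when all eigenvalues are double, is the following.

\begin{SV}
A vector field which has a recursion operator is separable, completely integrable and Hamiltonian.
\end{SV}

The argument in \cite{SV} is carried out in local coordinates. Its conclusion does not extend to a neighborhood of a compact level set of the eigenvalues.

\begin{example}[A hyperbolic flow with a recursion operator]\label{anosov}
The polynomial $s^3-6s^2+5s-1$ has one root in each of the intervals $(0,\frac12)$, $(\frac12,1)$, $(5,6)$. Let $\Gamma\in SL(3,\mathbb Z)$ be its companion matrix, and let $L$ be the quotient of $\TT^3\times\R$ by $(x,t)\mapsto(\Gamma x,t-1)$. (Suspensions of this kind were used for a different purpose in \cite{BT}.) Let $\chi^1,\chi^2,\chi^3$ be local linear coordinates on $\TT^3$ which diagonalize $\Gamma$, and put $\chi^4=t$. On $\M=L\times\{\lambda_1<\dots<\lambda_4\}$ set
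\[
\Delta=\frac{\partial}{\partial t},\qquad
T=\sum_{i=1}^4\lambda_i\Big(\frac{\partial}{\partial\lambda_i}\otimes d\lambda_i+\frac{\partial}{\partial\chi^i}\otimes d\chi^i\Big).
\]
The tensor $T$ is globally defined, invariant and torsionless. Its eigenvalues are double and independent, and their level sets are compact.

Periodic orbits are dense in $\M$. Each has two multipliers inside the unit circle and one outside, which is impossible for a symplectic map. Hence no nonempty invariant open set carries an invariant symplectic form.
\end{example}

\subsection{Invariant tensor fields near invariant tori}

We therefore use the notion of integrability which refers to whole tori. A \emph{tube} is an open subset of $\M$ identified with $B\times\TT^k$, where $0\le k\le n$ and $B\subset\R^k\times\R^{2n-2k}$ is open with coordinates $b=(I,y)$, in which
\begin{equation}\label{tube}
\Delta=\sum_{a=1}^k\nu^a\frac{\partial}{\partial\varphi^a},\qquad \nu=\nabla H(I).
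\end{equation}
Writing $y=(p,q)$, the field $\Delta$ is Hamiltonian for $\sum dI_a\wedge d\varphi^a+\sum dp_\alpha\wedge dq^\alpha$, and $(I,\varphi,p,q)$ are generalized action-angle variables. Conversely, every regular invariant torus of a noncommutatively integrable system lies in a tube \cite{Ne,MF}. Liouville integrability is the case $k=n$.

We write $G$ for the Hessian matrix of $H$. ``Near the torus $b_0$'' means on $B'\times\TT^k$ for some neighborhood $B'$ of $b_0$. A torus is \emph{nonresonant} if the $\nu^a$ are rationally independent on it. A tube is \emph{nonresonant} if such tori are dense. This does not require $\det G\neq0$.

\begin{lemma}\label{res}
In a tube, every nonempty open subset of $B$ contains a ball $B'$ such that each point of $B'\times\TT^k$ lies in a nonresonant tube. The tori of the latter are translates of a subtorus, and its frequency map is $\nu$, viewed in the Lie algebra of that subtorus.
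\end{lemma}

\begin{proof}
Choose the ball $B'$ and a rational subspace $V\supset\nu(B')$ so that $\dim V$ is minimal. The preimage in $B'$ of any proper rational subspace of $V$ is closed with empty interior. By Baire's theorem, a dense set of points avoids all these preimages. After a unimodular change of the angles and the dual change of the actions, $V=\R^{k'}\times0$, and $H$ depends only on $I_1,\dots,I_{k'}$. Add the other actions, and locally the other angles, to $y$.
\end{proof}

For a vector field $w=\sum w^a(b)\,\partial/\partial\varphi^a$ put $J_w=\sum\partial/\partial\varphi^a\otimes dw^a$. The next lemma is essentially known \cite{Bo98a,Zu}.

\begin{lemma}\label{inv}
A $(1,1)$ tensor field on a tube satisfies $L_wT=0$ if and only if its components are constant along the orbits of $w$ and $TJ_w=J_wT$. In particular, in a nonresonant tube the components of an invariant $T$ do not depend on $\varphi$.
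\end{lemma}

\begin{proof}
The flow of $w$ has differential $1+tJ_w$, and $J_w^2=0$. So $L_wT=0$ means
\[
T(b,\varphi+tw)=(1+tJ_w)\,T(b,\varphi)\,(1-tJ_w).
\]
The left side is bounded in $t$ and the right side is polynomial. Equality therefore holds exactly when both are constant. The last assertion follows because orbits are dense in nonresonant tori.
\end{proof}

\section{A noncommutative integrability criterion without torsion}

Let $T$ be an invariant $(1,1)$ tensor field and $X$ an invariant vector field. We call the pair $(T,X)$ \emph{complete} on an open set $U$ if, for some $r$ with $0\le r\le n$,
\begin{itemize}
\item $F=(\tr T,\tr T^2,\dots,\tr T^{2n-r})$ is a proper submersion of $U$ onto an open subset of $\R^{2n-r}$, with connected fibers;
\item $X,TX,\dots,T^{r-1}X$ form a basis of $\ker dF$ at each point of $U$.
\end{itemize}
One may have $X=\Delta$. Nothing is assumed about the torsion, the multiplicities or the diagonalizability of $T$.

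\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] Let $(T,X)$ be complete on $U$. Every point of a dense open subset of $F(U)$ has a neighborhood $W$ such that $F^{-1}(W)$ is a union of tubes. Moreover, $F^{-1}(W)$ carries a symplectic form and a free Hamiltonian action of a torus $\TT^k$, $k\le r$, such that $\Delta$ is the Hamiltonian field of a function of the momentum map.

\item[(b)] In a tube, a complete pair exists near every torus at which $G$ has locally constant rank. The tensor $T$ can be taken diagonalizable, with $k$ double and $2n-2k$ simple eigenvalues having independent differentials.

\item[(c)] The union of all tubes is dense in $\M$ if and only if there is an invariant pair $(T,X)$, smooth on all of $\M$, which is complete on a family of open sets with dense union.
\end{enumerate}
\end{theorem}

If the fields $T^jX$ commute with each other, the fibers of $F$ are tori by Liouville's argument \cite{Bo98b}. In general they are not. For instance, on $SU(2)\times\{\lambda_1<\lambda_2<\lambda_3\}$ let $\Delta$ be left invariant and let $R_1,R_2,R_3$ be a right invariant frame. Let $T$ equal $\lambda_i$ on the span of $\partial/\partial\lambda_i$ and $R_i$, and put $X=\sum R_i$. This pair is complete, and the fibers are three-spheres.

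\subsection{From invariant tensor fields to integrability}

We prove (a). The components of $F$ are first integrals, and the fields $X_j=T^jX$, $0\le j<r$, commute with $\Delta$. It suffices to find a suitable nonempty open set $W$ inside an arbitrary nonempty open subset of $F(U)$, so we shrink $W$ freely. By Ehresmann's theorem we may assume $F^{-1}(W)=W\times L$, with $L$ compact and connected. Write $L_b=F^{-1}(b)$ and fix $x_0\in L$.

\medskip\noindent{\it Step 1: a torus on each fiber.}
The diffeomorphisms of $L_b$ which preserve $\Delta$ and all $X_j$ form a closed subgroup of the isometry group of the metric making the $X_j$ orthonormal. This is a compact Lie group. It acts freely, because an isometry fixing a point and a frame at that point is the identity \cite{Ko}.

Its Lie algebra $\mathfrak g_b$ consists of the vector fields on $L_b$ which commute with $\Delta$ and all $X_j$. The center $\mathfrak z_b$ of $\mathfrak g_b$ contains $\Delta|_{L_b}$. It is the Lie algebra of the connected center of the identity component, which is a torus acting freely on $L_b$.

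\medskip\noindent{\it Step 2: smooth dependence on $b$.}
Suppose subspaces of the fibers of a vector bundle are defined by any family of linear equations with smooth coefficients. Their dimension is upper semicontinuous, hence locally constant on a dense open set. On that set finitely many equations suffice locally, and the subspaces form a smooth subbundle.

The formula $\nabla_{X_j}Y=[X_j,Y]$ defines a linear connection on $L_b$, smooth in $b$. The fields commuting with all $X_j$ are its parallel fields. They correspond to the vectors of $T_{x_0}L$ fixed by parallel transport along every loop at $x_0$, and each loop gives linear equations smooth in $b$.

Apply the preceding observation to these equations, then to $[\Delta,Y]=0$, and then to $[\mathfrak g_b,Y]=0$. After shrinking $W$, we obtain smooth fields $Y_1,\dots,Y_k$ on $W\times L$ which restrict to a basis of each $\mathfrak z_b$. They are pointwise independent by Step 1, so $k\le r$.

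\medskip\noindent{\it Step 3: the periods.}
The $Y_a$ generate an action $\Psi$ of $\R^k$. All points of $L_b$ have the same stabilizer $\Lambda_b$, a lattice of rank $k$. Shrinking $W$, the inverse function theorem gives $\varepsilon>0$ such that every nonzero element of every $\Lambda_b$ has length at least $\varepsilon$.

For each closed ball $K\subset\R^k$ with rational center and radius and with diameter less than $\varepsilon$, the set $W_K=\{b:\Lambda_b\cap K\ne\emptyset\}$ is closed in $W$. By Baire's theorem some $b_1\in W$ lies on the boundary of no $W_K$.

Any $t\in\Lambda_{b_1}$ is interior to such a ball $K$, and $b_1$ is then interior to $W_K$. For $b$ near $b_1$ there is thus a unique $t(b)\in\Lambda_b\cap K$. It is continuous in $b$, since its graph is closed and $K$ is compact. The map $t\mapsto\Psi_t(b,x_0)$ has rank $k$. The implicit function theorem, applied to $k$ suitable components of the equation $\Psi_t(b,x_0)=(b,x_0)$, shows that $t(b)$ is smooth.

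Extend a basis of $\Lambda_{b_1}$ in this way. It remains a basis of $\Lambda_b$ near $b_1$. Otherwise, along a sequence $b\to b_1$, the parallelepiped it spans would contain a period at distance at least $\varepsilon$ from every vertex, and the same would hold in the limit.

We obtain a smooth free action of $\TT^k$ on $F^{-1}(W)$ which preserves $F$ and the $X_j$. If $Z_a$ are its generators, then $\Delta=\sum\nu^a(b)Z_a$ with $\nu:W\to\R^k$ smooth.

\medskip\noindent{\it Step 4: the actions.}
Shrink $W$ so that $\nu$ has constant rank $\rho$, and choose a base point in $W$. We have $\dim W=2n-r\ge k$. After permuting the $Z_a$, there are local coordinates $(x,z,y)$, with $x\in\R^\rho$ and $z\in\R^{k-\rho}$, in which $\nu=(x,f(x))$ and $z=0$ at the base point. Put
\[
I=\big(x-Df(x)^{t}z,\ z\big),\qquad H=\nu\cdot I-\tfrac12|x|^2 .
\]
Since $I\cdot d\nu=x\cdot dx$, we have $dH=\nu\cdot dI$. At $z=0$ we have $dI=(dx-Df^t\,dz,\,dz)$, so $(I,y)$ are local coordinates. In them $H=H(I)$ and $\nu=\nabla H$.

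The local trivializations of the principal bundle $F^{-1}(W)\to F^{-1}(W)/\TT^k$, over charts which include the $I_a$ among their coordinates, are therefore tubes.

\medskip\noindent{\it Step 5: one symplectic form near the whole fiber.}
Translate $I$ so that it vanishes at the base point. Take $W=W_1\times W_2$, a product of small balls in $I$ and $y$. Then $F^{-1}(W)/\TT^k\simeq W_1\times N$, where $N=W_2\times P$, $P=L/\TT^k$ and $\dim N=2n-2k$.

If $\dim W_2=0$, then $k=r=n$ and $N$ is a point. Otherwise $N$ is connected and noncompact. The invariant frame $X_j$ trivializes $TL/\TT^k\simeq TP\oplus\R^k$. Thus $TN$ is stably trivial of rank greater than $\dim P$, and so it is trivial. By Gromov's theorem, a connected noncompact almost complex manifold admits a symplectic form \cite{EM}. Let $\sigma$ be such a form on $N$.

With a connection form $(\theta^a)$ on the principal bundle, the minimal coupling construction \cite{St} gives the closed form
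\[
\omega=d\Big(\sum I_a\theta^a\Big)+\sigma .
\]
Where $I=0$ it equals $\sum dI_a\wedge\theta^a+\sigma$, which is nondegenerate. As $L$ is compact, $\omega$ is symplectic on $F^{-1}(W)$ for small $W$. Finally $i_{Z_a}\omega=-dI_a$, and so $i_\Delta\omega=-dH$. This proves (a). \qed

\subsection{From integrability to invariant tensor fields}

We prove (b). Let $m=2n-k$ and let $\rho$ be the rank of $d\nu$. Near the given torus choose a frame $u_1,\dots,u_m$ of $TB$ and a frame $e_1,\dots,e_k$ tangent to the tori, with components depending only on $b$, such that
\[
J_\nu u_i=e_i\quad(i\le\rho),\qquad J_\nu u_i=0\quad(i>\rho).
\]
Choose local coordinates $x_1,\dots,x_m$ on $B$ with pairwise distinct values, and define
\begin{equation}\label{pair}
Tu_j=x_ju_j,\qquad Te_i=x_ie_i,\qquad X=e_1+\dots+e_k .
\end{equation}
Then $T$ commutes with $J_\nu$, so it is invariant by Lemma \ref{inv}. Also $[X,\Delta]=0$. Vandermonde determinants show that the first $m$ traces are local coordinates on $B$, and that $X,\dots,T^{k-1}X$ are independent. This proves (b).

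\medskip
The ``if'' part of (c) follows from (a). For the converse we glue with cutoff functions, as Bolsinov and Jovanovi\'c \cite{BJ} do for first integrals. Call a tube \emph{good} if its base is a ball $|x-x^0|<R$ in coordinates as above, and the pair \eqref{pair} is defined over a larger ball. Take a maximal family of disjoint good tubes. It is countable.

Suppose the complement $O$ of the closure of their union is nonempty. It is open and invariant, and it meets some tube. By Lemma \ref{res} it meets a nonresonant tube, and hence a nonresonant torus at which the Hessian has locally constant rank. Every orbit is dense in that torus, so the closed invariant set $\M\setminus O$ does not meet it. Thus $O$ contains the torus and a good tube around it, contrary to maximality.

On each tube of the family, multiply $T$ and $X$ by the first integral
\[
f(x)=\exp\big(-1/(R^2-|x-x^0|^2)\big)
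\]
and extend them by zero. The resulting pairs are smooth, invariant and compactly supported. Their sum with sufficiently small positive weights converges in $C^\infty$.

On each tube the eigenvalues of the sum are a constant multiple of the functions $f(x)x_j$. The Jacobian of $x\mapsto f(x)x$ is analytic on the ball and nonzero at its center, so it is nonzero on a dense open set. Near each torus over that set the pair is complete. This finishes the proof of Theorem \ref{main}. \qed

\medskip
Completeness cannot be required near every torus.

\begin{proposition}
In a tube, suppose that $K=\ker G(I_0)$ has dimension at least $2$, and that the forms $D^3H(I_0)(Y,\cdot,\cdot)|_K$, $Y\in\R^k$, exhaust the symmetric bilinear forms on $K$. Let $T$ be any invariant $(1,1)$ tensor field near a torus over $I_0$. Then, on that torus, the differentials of all the traces $\tr T^j$ span a space of dimension less than $2n-k$.
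\end{proposition}

\begin{proof}
The Schur complement of the invertible block of $G$ is a submersion at $I_0$ into the symmetric forms on $K$. Hence $G$ is invertible on a dense subset of a neighborhood of $I_0$, and the tube is nonresonant there.

By Lemma \ref{inv}, $T$ is independent of $\varphi$ and preserves the image and the kernel of $J_\nu$. Where $G$ is invertible, these are spanned by the $\partial_\varphi$, and by the $\partial_y,\partial_\varphi$, respectively. By continuity $T$ is everywhere block triangular. Its diagonal blocks $A,D,C$ in the variables $I,y,\varphi$ satisfy
\[
GA=CG,\qquad\text{hence}\qquad \tr T^j=2\tr A^j+\tr D^j .
\]

On the given torus, $A$ and $C^t$ preserve $K$. Differentiating $GA=CG$ and evaluating on $x,x'\in K$ gives $S(x',Ax)=S(C^tx',x)$ for every symmetric form $S$ on $K$. The Euclidean form shows that $C^t|_K$ is the transpose of $A|_K$. Then $A|_K$ commutes with all symmetric matrices, so it is scalar.

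The minimal polynomial of $A$ therefore has degree less than $k$. So the covectors $d\tr A^{j+1}=(j+1)\tr(A^jdA)$ span fewer than $k$ dimensions. Those coming from $D$ span at most $2n-2k$.
\end{proof}

For $k=n=3$ the hypothesis holds at the origin for $H=\frac12I_3^2+\frac16(I_1^3+I_2^3)+I_1I_2I_3$. It is a transversality condition, so it holds at a nearby point for every $C^3$-close Hamiltonian. No pair is complete near such a torus, since completeness requires at least $n$ independent traces.

\section{Existence of recursion operators}

We now determine what the torsion condition adds. The relations below have the form of the St\"ackel relations of separation of variables (compare \cite{FP}), with the frequencies in place of the Hamiltonians. They are the counterpart of the condition of \cite{Br,BMT,Fe} when no symplectic form is fixed.

\begin{theorem}\label{stackel}
In a nonresonant tube the following are equivalent.
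\begin{enumerate}
\item[(i)] There is a recursion operator near the torus $b_0$.
\item[(ii)] Near $b_0$ there are functions $\lambda_1,\dots,\lambda_k$ on $B$ with independent differentials, curves $a_i$ in $\R^k$, and functions $h_i$ of one variable, such that the vectors $a_i(\lambda_i)$ are independent and
\begin{equation}\label{st}
a_i(\lambda_i)\cdot\nu=h_i(\lambda_i),\qquad i=1,\dots,k .
\end{equation}
\item[(iii)] Near the torus $b_0$ there is a recursion operator with $\N_T=0$ and exactly $k$ double eigenvalues.
\end{enumerate}
The implication (ii)$\Rightarrow$(iii) holds in every tube.
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(iii). Complete the $\lambda_i$ to coordinates $(\lambda,\mu)$ on $B$, and add constants so that all their values are distinct. Let $T$ be diagonal in the coframe
\[
d\lambda_i,\qquad \beta_i=a_i(\lambda_i)\cdot d\varphi,\qquad d\mu_\alpha ,
\]
with eigenvalues $\lambda_i,\lambda_i,\mu_\alpha$. This defines $T$ near the whole torus. The local functions $\chi^i=a_i(\lambda_i)\cdot\varphi$ satisfy $d\chi^i\equiv\beta_i$ modulo $d\lambda_i$. In the coordinates $(\lambda,\chi,\mu)$ we therefore have
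\[
T=\operatorname{diag}(\lambda_i,\lambda_i,\mu_\alpha),\qquad \Delta=\sum h_i(\lambda_i)\frac{\partial}{\partial\chi^i}.
\]
So $T$ is torsionless and invariant. The implication (iii)$\Rightarrow$(i) is trivial.

(i)$\Rightarrow$(ii). Let $\lambda_1,\dots,\lambda_r$ be the double eigenvalues and $E_i$ their eigenspaces. As in \cite{SV}, for eigenvector fields $X,Y$ with eigenvalues $f,g$,
\[
\N_T(X,Y)=(T-f)(T-g)[X,Y]+(f-g)\big((Xg)Y+(Yf)X\big).
\]
It follows that $[E_i,E]\subset E_i+E$ for every eigenspace $E$. It also follows that $d\lambda_i$ vanishes on the sum $E_i'$ of the other eigenspaces, and that the differentials of the other eigenvalues vanish on $E_i$.

Work near a point of the torus. Let $u_i$ span the line $E_i\cap\ker d\lambda_i$, and let $\beta_i$ be a one-form vanishing on $E_i'$ with $\beta_i(u_i)=1$. By counting dimensions, $u_1,\dots,u_r$ span the common kernel of the differentials of all eigenvalues.

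Suppose $L_ZT=0$. Then $Z$ annihilates the eigenvalues, so $Z=\sum f_ju_j$. Let $Y$ be a section of an eigenspace $E\ne E_i$. We have $[Z,Y]\in E$, and $[f_ju_j,Y]\in E_i'$ for $j\ne i$. Hence
\begin{equation}\label{transport}
\beta_i([f_iu_i,Y])=0,\qquad\text{that is,}\qquad Yf_i=f_i\,\beta_i([u_i,Y]).
\end{equation}

Let $Z'=\sum f_j'u_j$ also preserve $T$, and let it commute with $Z$. The flow of $Z$ preserves $Z'$ and the eigenspaces, so $[Z,f_i'u_i]=0$. Apply $\beta_i$ and use \eqref{transport} for $Z'$ to get
\[
f_i\,u_i(f_i')-f_i'\,u_i(f_i)=0 .
\]
Together with \eqref{transport}, this shows that, where $f_i\ne0$, the differential of $f_i'/f_i$ vanishes on $E_i'\oplus\R u_i=\ker d\lambda_i$. So $f_i'/f_i$ is locally a function of $\lambda_i$.

By Lemma \ref{inv}, the commuting fields $\partial/\partial\varphi^1,\dots,\partial/\partial\varphi^k,\Delta$ all preserve $T$, and the eigenvalues are functions on $B$. The $r\times k$ matrix $\beta_i(\partial/\partial\varphi^a)$ has rank $k$. Renumber so that its first $k$ rows are independent. For each $i\le k$, divide the identity
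\[
\sum_a\beta_i(\partial/\partial\varphi^a)\,\nu^a=\beta_i(\Delta)
\]
by a nonzero entry of the $i$-th row. All coefficients become functions of $\lambda_i$, and we obtain \eqref{st}.
\end{proof}

\begin{remark}
If $r=k$ in this proof, the $u_i$ can be chosen independent of $\varphi$, and $(T,\sum u_i)$ is a complete pair. Thus, when the level sets of its eigenvalues are the tori of a nonresonant tube, a recursion operator satisfies the hypotheses of Theorem \ref{main}(a) near each torus.
\end{remark}

\subsection{Hessians of constant rank}

The next result needs no assumption on resonances.

\begin{theorem}\label{rank}
Suppose that $G$ has constant rank $\rho$ near $I_0$. A recursion operator exists near a torus over $I_0$ if and only if $\nu$ maps a neighborhood of $I_0$ into an affine subspace of dimension $\rho$. Equivalently, near $I_0$,
\[
H=K\big(\ell_1(I),\dots,\ell_\rho(I)\big)+\ell_0(I)
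\]
for some function $K$ and real linear forms $\ell_j$.
\end{theorem}

\begin{proof}
Both conditions say that the image of $G$, or equivalently its kernel, is constant near $I_0$.

If this holds, choose a constant basis $a_i$ of $\R^k$ such that $a_i\cdot\nu$ is constant for $i>\rho$. The functions $\lambda_i=a_i\cdot\nu$, $i\le\rho$, are independent. Completing them to $k$ independent functions gives \eqref{st}.

Conversely, suppose a recursion operator exists, and assume first that the tube is nonresonant. Differentiating \eqref{st} gives
\[
a_i(\lambda_i)\cdot d\nu=g_i\,d\lambda_i,\qquad g_i=h_i'(\lambda_i)-a_i'(\lambda_i)\cdot\nu .
\]
The rank of $d\nu$ is the number of nonzero $g_i$. After renumbering, $g_1,\dots,g_\rho$ are nonzero and the others vanish identically near $b_0$. In coordinates $(\lambda,\mu)$, the map $\nu$ then depends only on $\lambda_1,\dots,\lambda_\rho$. For $i>\rho$ we may therefore fix the value of $\lambda_i$ in \eqref{st}. This gives $k-\rho$ independent affine equations for $\nu$.

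For a general tube, apply this to the tubes of Lemma \ref{res}. The smooth map $b\mapsto\operatorname{im}d\nu(b)$ is then locally constant on a dense open set. Its derivative vanishes, so it is constant near $b_0$.
\end{proof}

For example, let $H$ be positively homogeneous of degree one and not linear on any open set. Then $G(I)I=0$. If $\ker G$ were constant on an open set, it would contain that set, and $G$ would vanish there. Points of locally constant rank are dense, and the set of tori near which a recursion operator exists is open. Hence \emph{such a system has no recursion operator near any torus}.

\subsection{Singularities of the frequency map}

At a point $I_0$ where $\ker G$ is spanned by one vector $v\neq0$, define the quadratic form
\[
Q=D^3H(I_0)(v,\cdot,\cdot).
\]
The following obstruction makes no assumption on the algebraic type of $T$.

\begin{theorem}\label{cubic}
In a nonresonant tube, let $T$ be invariant near the torus $b_0=(I_0,y_0)$. Suppose that $\N_T(Z,\cdot)=0$ for all $Z$ tangent to the tori, and that $2n-k$ of the traces $\tr T^j$ have independent differentials on the torus $b_0$. If $\ker G(I_0)$ is one-dimensional, then $Q$ is a product of two real linear forms.
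\end{theorem}

\begin{proof}
By Lemma \ref{inv}, $T$ is independent of $\varphi$. For $Z=\partial/\partial\varphi^a$, formula \eqref{torsion} gives $L_{TZ}T=0$. So $TZ$ annihilates the traces and is tangent to the tori near $b_0$. Thus $T$ is block triangular, with diagonal blocks $A(b)$ on $T_bB$ and $C(b)$ on $\R^k$. Applying Lemma \ref{inv} to $\Delta$ and to the fields $TZ$ gives
\begin{equation}\label{CR}
D\nu\,A=C\,D\nu,\qquad \partial_{AY}C=C\,\partial_YC\quad(Y\in T_bB).
\end{equation}

The second identity implies
\[
\frac1{j+1}\,\partial_Y\tr T^{j+1}=\tr(A^j\partial_YA)+\tr(\partial_{A^jY}C).
\]
The right side is linear in $A^j$. Since the differentials of the traces span $T^*_{b_0}B$, the minimal polynomial of $A(b_0)$ has degree $\dim B$. Every eigenvalue of $A(b_0)$ therefore has geometric multiplicity one.

Regard $v$ as a row vector. It spans the left kernel of $D\nu(b_0)$, so \eqref{CR} gives $vC(b_0)=cv$ for some real $c$. Keeping $v$ and $c$ constant, differentiate the identity
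\[
v\,D\nu\,(A-c)X=v\,(C-c)\,D\nu\,X
\]
at $b_0$ in the direction $(A-c)Y$. Since $vD\nu$ and $v(C-c)$ vanish at $b_0$, the second identity in \eqref{CR} yields
\[
v\,D^2\nu\big((A-c)Y,(A-c)X\big)=v\,(\partial_{(A-c)Y}C)\,D\nu\,X=v\,(C-c)(\partial_YC)\,D\nu\,X=0 .
\]
Thus $vD^2\nu$ vanishes on the image of $A-c$, which has codimension at most one. Its restriction to the $I$ directions is $Q$. A real quadratic form which vanishes on a hyperplane is a product of two real linear forms.
\end{proof}

This settles the existence problem for generic Hamiltonians at all their tori.

\begin{theorem}\label{generic}
Let $\Omega\subset\R^k$ be open. For $H$ in a residual subset of $C^\infty(\Omega)$, the system \eqref{tube} has a recursion operator near a torus over $I_0\in\Omega$ exactly in the following cases:
\begin{itemize}
\item $k=1$: always;
\item $k=2$: either $\det G(I_0)\ne0$, or $\ker G(I_0)$ is one-dimensional and $\det Q<0$;
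\item $k\ge3$: $\det G(I_0)\neq0$.
\end{itemize}
\end{theorem}

\begin{proof}
If $k=1$, relation \eqref{st} holds with $\lambda_1=I_1$. If $\det G(I_0)\ne0$, it holds with $\lambda_i=\nu^i$. These are the cases of \cite{LMV,SV}.

In the space of $3$-jets, the condition $\dim\ker G=j$ defines a submanifold of codimension $j(j+1)/2$. Contraction with $v\ne0$ maps cubic forms onto quadratic forms. So the conditions $\dim\ker G=1$, $\dim\ker Q=l$ define a submanifold of codimension $1+l(l+1)/2$. By Thom's theorem \cite{GG}, the functions whose $3$-jets are transverse to all these submanifolds form a residual set in the Whitney topology. Fix such an $H$.

Then $G$ is invertible on a dense set, so the tube is nonresonant. The set $\Sigma=\{\dim\ker G=1\}$ is a hypersurface. It is dense in $\{\det G=0\}$, because at each degenerate point the Schur complement of $G$ is a submersion, and matrices of corank one accumulate at zero. The points where $Q$ is nondegenerate are dense in $\Sigma$.

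Suppose a recursion operator exists near a torus over $I_0$. Theorem \ref{stackel}(iii) provides one to which Theorem \ref{cubic} applies. So $Q$ is a product of real linear forms at all points of $\Sigma$ near $I_0$.

For $k\ge3$ a nondegenerate form is not such a product. Hence $\det G(I_0)\ne0$.

For $k=2$, transversality implies that all degenerate points lie in $\Sigma$, and that $\det Q$ has only simple zeros along this curve. A product of real linear forms has $\det Q\le0$. If $I_0\in\Sigma$, it follows that $\det Q<0$ at $I_0$.

It remains to verify \eqref{st} when $k=2$, $I_0\in\Sigma$ and $\det Q<0$. At $I_0$ the covector $d\det G$ is a nonzero multiple of $Q(v,\cdot)$. Parametrize $\Sigma$ by a regular curve $\gamma(t)$ with $\gamma(0)=I_0$, and put $\tau=\gamma'(0)$. Then $Q(v,\tau)=0$. Let $a_1(t)$ span $\ker G(\gamma(t))$, with $a_1(0)=v$, and define
\[
h_1(t)=a_1(t)\cdot\nu(\gamma(t)),\qquad \Phi(I,t)=a_1(t)\cdot\nu(I)-h_1(t).
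\]
The function $\Phi(\cdot,t)$ has a critical point at $\gamma(t)$ with critical value zero. Its Hessian for $t=0$ is the nondegenerate indefinite form $Q$. By the Morse lemma with parameters, $\Phi=\xi\eta$, where $\xi(\cdot,t),\eta(\cdot,t)$ are coordinates centered at $\gamma(t)$ and smooth in $t$.

Below, $d$ denotes the differential in $I$ at $(I_0,0)$. We may assume $d\xi(\tau)\ne0$. From $\xi(\gamma(t),t)=0$ we get $\partial_t\xi=-d\xi(\tau)\ne0$. So $\xi(I,t)=0$ can be solved as $t=\lambda_1(I)$, with $d\lambda_1=d\xi/d\xi(\tau)$. This gives $a_1(\lambda_1)\cdot\nu=h_1(\lambda_1)$. Moreover,
\[
0=Q(v,\tau)=d\xi(v)\,d\eta(\tau)+d\eta(v)\,d\xi(\tau).
\]
If $d\xi(v)$ were zero, $d\eta(v)$ would be zero too, which is impossible. Hence $d\lambda_1(v)\ne0$.

Finally, take a constant vector $a_2$ not parallel to $v$, and put $\lambda_2=a_2\cdot\nu$. Then $d\lambda_2\ne0$ and $d\lambda_2(v)=0$. So $\lambda_1,\lambda_2$ are independent, and \eqref{st} holds.
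\end{proof}

Both signs occur stably when $k=2$. For $H=\frac12I_2^2+\frac16I_1^3\pm\frac12I_1I_2^2$, the form $Q$ at the origin has matrix $\operatorname{diag}(1,\pm1)$. A recursion operator exists near that torus for the lower sign and does not exist for the upper sign.

\begin{example}[Light rays on a flat torus]
On $T^*\TT^n$ minus the zero section, $n\ge2$, take $H=|I|$. The frequencies $\nu=I/|I|$ fill the unit sphere, and the tube is nonresonant.

\begin{itemize}
\item {\bf There is no recursion operator.} This follows from Theorem \ref{rank}, although $\frac12|I|^2$ has the same orbits and does have one. The kernel of $G$ is spanned by $v=I$, and homogeneity gives $Q=-G$, which is semidefinite of rank $n-1$. For $n\ge3$, Theorem \ref{cubic} therefore excludes every invariant torsionless tensor with $n$ independent traces near a torus. In particular, no pair of compatible invariant symplectic forms produces a complete set of integrals in this way, even if neither form is the canonical one.

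\item {\bf There is a complete pair.} For $n=2$ write $I=R(\cos\vartheta,\sin\vartheta)$ and
\[
e=-\sin\vartheta\,\frac{\partial}{\partial\varphi^1}+\cos\vartheta\,\frac{\partial}{\partial\varphi^2}.
\]
Let $T$ equal $I_1$ on the span of $\partial_\vartheta,e$, and $I_2$ on the span of $\partial_R,\Delta$. By \eqref{pair}, $(T,e+\Delta)$ is complete near every torus with $I_1\ne I_2$. Since $[\partial_\vartheta,e]=-\Delta$, we find $\N_T(\partial_\vartheta,e)=-(I_1-I_2)^2\Delta\ne0$.
\end{itemize}
\end{example}

\section{Conclusion}

Noncommutative integrability on a dense open set is equivalent to the existence of an invariant tensor field and a symmetry which are complete on open sets with dense union. The Nijenhuis torsion plays no part in this equivalence. Requiring it to vanish on the double eigenspaces amounts, in a nonresonant tube, to the St\"ackel relations \eqref{st} for the frequencies. These hold automatically where the Hessian is nondegenerate. For a generic Hamiltonian with at least three frequencies they hold nowhere else.

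\begin{thebibliography}{99}

\bibitem{Bo96} O.I. Bogoyavlenskij, Theory of tensor invariants of integrable Hamiltonian systems I, Commun. Math. Phys. 180 (1996) 529--586.

\bibitem{Bo98a} O.I. Bogoyavlenskij, Canonical forms for the invariant tensors and $A$-$B$-$C$-cohomologies of integrable Hamiltonian systems, Sb. Math. 189 (1998) 315--357.

\bibitem{Bo98b} O.I. Bogoyavlenskij, Extended integrability and bi-Hamiltonian systems, Commun. Math. Phys. 196 (1998) 19--51.

\bibitem{BJ} A.V. Bolsinov, B. Jovanovi\'c, Noncommutative integrability, moment map and geodesic flows, Ann. Global Anal. Geom. 23 (2003) 305--322.

\bibitem{BT} A.V. Bolsinov, I.A. Taimanov, Integrable geodesic flows with positive topological entropy, Invent. Math. 140 (2000) 639--650.

\bibitem{BB} H. Boualem, R. Brouzet, Generically, Arnold--Liouville systems cannot be bi-Hamiltonian, SIGMA 17 (2021) 096.

\bibitem{Br} R. Brouzet, About the existence of recursion operators for completely integrable Hamiltonian systems near a Liouville torus, J. Math. Phys. 34 (1993) 1309--1313.

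\bibitem{BMT} R. Brouzet, P. Molino, F.J. Turiel, G\'eom\'etrie des syst\`emes bihamiltoniens, Indag. Math. 4 (1993) 269--296.

\bibitem{DMSV} S. De Filippo, G. Marmo, M. Salerno, G. Vilasi, A new characterization of completely integrable systems, Nuovo Cimento B 83 (1984) 97--112.

\bibitem{EM} Y. Eliashberg, N. Mishachev, {\it Introduction to the $h$-Principle}, Amer. Math. Soc., 2002.

\bibitem{FP} G. Falqui, M. Pedroni, Separation of variables for bi-Hamiltonian systems, Math. Phys. Anal. Geom. 6 (2003) 139--179.

\bibitem{FR} F. Fass\`o, T. Ratiu, Compatibility of symplectic structures adapted to noncommutatively integrable systems, J. Geom. Phys. 27 (1998) 199--220.

\bibitem{Fe} R.L. Fernandes, Completely integrable bi-Hamiltonian systems, J. Dynam. Differential Equations 6 (1994) 53--69.

\bibitem{GG} M. Golubitsky, V. Guillemin, {\it Stable Mappings and Their Singularities}, Springer, 1973.

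\bibitem{Ko} S. Kobayashi, {\it Transformation Groups in Differential Geometry}, Springer, 1972.

\bibitem{LMV} G. Landi, G. Marmo, G. Vilasi, Recursion operators: meaning and existence for completely integrable systems, J. Math. Phys. 35 (1994) 808--815.

\bibitem{Ma} F. Magri, A simple model of the integrable Hamiltonian equation, J. Math. Phys. 19 (1978) 1156--1162.

\bibitem{MF} A.S. Mishchenko, A.T. Fomenko, Generalized Liouville method of integration of Hamiltonian systems, Funct. Anal. Appl. 12 (1978) 113--121.

\bibitem{Ne} N.N. Nekhoroshev, Action-angle variables and their generalizations, Trans. Moscow Math. Soc. 26 (1972) 180--198.

\bibitem{SV} G. Sparano, G. Vilasi, Noncommutative integrability and recursion operators, J. Geom. Phys. 36 (2000) 270--284, arXiv:nlin/0011047.

\bibitem{St} S. Sternberg, Minimal coupling and the symplectic mechanics of a classical particle in the presence of a Yang--Mills field, Proc. Natl. Acad. Sci. USA 74 (1977) 5253--5254.

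\bibitem{TT} P. Tempesta, G. Tondo, Haantjes algebras of classical integrable systems, Ann. Mat. Pura Appl. 201 (2022) 57--90.

\bibitem{Zu} N.T. Zung, A conceptual approach to the problem of action-angle variables, Arch. Ration. Mech. Anal. 229 (2018) 789--833.

\end{thebibliography}

\end{document}
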